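\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools}
\usepackage[margin=1.05in]{geometry}
\usepackage{microtype,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Vol}{\operatorname{Vol}}
\title[Families of entire special Lagrangian graphs]
{Infinite-dimensional families of entire solutions of the\\
special Lagrangian equation with critical phase}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that, for every $n\ge3$, the entire solutions of the special
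Lagrangian equation with critical phase $(n-2)\pi/2$ form a space of infinite
dimension. The solutions we construct are periodic in one variable and grow
faster than every polynomial. Thus, at the phase where Yuan's Bernstein theorem
first fails, entire solutions cannot be classified by finitely many parameters.
The argument also gives a new proof of Li's existence theorem.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

We study entire solutions of the special Lagrangian equation
\begin{equation}\label{eq:sle}
\Theta(D^2u)\coloneqq\sum_{i=1}^n\arctan\lambda_i(D^2u)=\theta
\qquad\text{in }\R^n,
\end{equation}
with constant phase $\theta$, where $\lambda_1\ge\cdots\ge\lambda_n$ denote the
eigenvalues of a symmetric matrix.

Harvey and Lawson~\cite{HL} showed that the gradient graph
$\{(x,Du(x))\}\subset\C^n$ of a solution is calibrated, and therefore minimizes
volume. The Bernstein problem asks whether an entire graph of this kind has to
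be a plane. Where the answer is negative, the next question is how many
nonflat entire graphs there are.

The level set of $\Theta$ is convex precisely when $|\theta|\ge(n-2)\pi/2$
\cite{YuanSupercritical}. The phase is \textit{supercritical} when this
inequality is strict, and \textit{critical} when equality holds. To state our
theorem, write $x=(t,y)\in\R\times\R^{n-1}$ and let
\[
q(x)\coloneqq\frac12\cot\Bigl(\frac{\pi}{2(n-1)}\Bigr)|y|^2,
\]
which is a quadratic solution with critical phase.

\begin{theorem}\label{thm:main}
Let $n\ge3$, $m\ge1$ and $\delta>0$. There is a compact set
$Z\subset C^\infty(\R^n)$, of covering dimension at least $m$, such that every
$u\in Z$ satisfies
\[
\sum_{i=1}^n\arctan\lambda_i(D^2u)=\frac{n-2}{2}\pi\quad\text{in }\R^n
\]
and has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $u(t+2\pi,y)=u(t,y)$, and $\partial_tu\not\equiv0$.
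\item $\osc_{\{|y|<1\}}(u-q)=\delta$.
\item $r^{-k}\max_{|x|\le r}u\to\infty$ as $r\to\infty$, for every $k$.
\end{enumerate}
In particular, the space of entire solutions with critical phase has infinite
dimension.
\end{theorem}

Entire solutions of \eqref{eq:sle} are quadratic if the phase is supercritical,
by Fu~\cite{Fu} for $n=2$ and by Yuan~\cite{YuanSupercritical} for all $n$.
The same is true of convex solutions~\cite{YuanConvex}. At the critical phase,
it is true of solutions with quadratic growth, by the estimates of
Wang--Yuan~\cite{WY}.

Without a growth condition the critical phase behaves differently. For $n=2$
the equation is $\Delta u=0$. For $n=3$, Warren~\cite{Warren} found the
solution $(x_1^2+x_2^2-1)e^{x_3}+e^{-x_3}/4$. The case $n\ge4$, raised by Yuan
and by Warren, was settled recently by Li~\cite{Li}. She obtains a
nonpolynomial solution in each dimension as a limit of rescaled Dirichlet
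solutions, using the regularity theory of area minimizing currents and of
multivalued functions. Her construction does not address the size of the set
of entire solutions. To our knowledge, no entire solution for $n\ge4$ was
known to be periodic or to grow faster than all polynomials.

The solutions in Theorem~\ref{thm:main} play the role of the harmonic functions
$\operatorname{Re}\sum_{k\le m}c_ke^{k(y+it)}$ in the plane. Since the rigid
motions and dilations form a finite-dimensional group, the dimension remains
infinite modulo these symmetries. A second period cannot occur, because a
solution with critical phase and $n\ge3$ is strictly subharmonic on every
two-dimensional plane. We do not classify entire solutions, nor do we determine
the exact growth of those constructed here.

The strategy is to solve the equation on a large cylinder with finitely many
poles, whose depths and positions in $t$ are recorded by a point $a\in\C^m$,
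and to send the poles to infinity. A Borsuk--Ulam argument shows that the
family does not collapse in the limit. The main difficulty is to prevent
blow-up at a finite distance from the axis. For this we prove that, under a
volume bound, the projection of the limiting graph has no local peak with
respect to admissible functions. Indeed, perturbing a peak by the cusp
$|x|^{(n-2)/(n-1)}$ produces arbitrarily many subharmonic functions with
disjoint supports, and each of them uses a definite amount of volume. On a
cylinder the monotonicity formula loses one power of the radius, so the volume
bound is not automatic. We prove it together with the peak estimate, by
downward induction on the scale.

Several ideas come from earlier work. We take from \cite{Li} the symmetry under
signed permutations, the monotonicity properties it implies, and the use of the
degree of $Du$ to bound the volume. Counting subharmonic functions with
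disjoint supports is classical; see Li--Wang~\cite{LiWang}. The barrier in
Section~\ref{sec:peaks} gives a variant of Omori's cone theorem~\cite{Omori}.
The model for our poles is the Lawlor neck, which is a gradient graph over
$\R^n\setminus\{0\}$ \cite[Proposition~4.1]{LW}.

The paper is organized as follows. In Section~\ref{sec:poles} we construct the
solutions with poles and bound the volume of their graphs at one large scale.
In Section~\ref{sec:peaks} we prove the absence of peaks and use it to bound
the solution on tubes around the axis. In Section~\ref{sec:proof} we carry out
the induction and the dimension count. Appendix~\ref{app:pole} describes a
solution near a pole.

\section{Periodic solutions with poles}\label{sec:poles}

Fix $n\ge3$, and set
\[
d\coloneqq n-1,\qquad \theta_*\coloneqq\frac{n-2}2\pi,\qquad
\gamma\coloneqq\frac{n-2}{n-1}\in\bigl[\tfrac12,1\bigr).
\]
Let $e_1,\ldots,e_d$ be the standard basis of $\R^d$, let
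$|y|_\infty\coloneqq\max_i|y_i|$, and let $G$ be the group of signed
permutations of the coordinates of $y$. We write $B_r$ for balls in $\R^n$ and
$\omega_n\coloneqq|B_1|$. Functions on the tube
\[
T_s\coloneqq(\R/2\pi\Z)\times\{|y|<s\}
\]
are identified with periodic functions on $\R\times\{|y|<s\}$. Let $\sigma_k$
be the $k$th elementary symmetric function of the eigenvalues, and put
\[
\Gamma\coloneqq\{A:\sigma_1(A)>0,\ldots,\sigma_{n-1}(A)>0\},\qquad
\K\coloneqq\{A:\Theta(A)\ge\theta_*\}.
\]
A \emph{solution} is a smooth function with $\Theta(D^2u)=\theta_*$. A
\emph{subsolution} is a continuous function $v$ such that $D^2\psi\in\K$
wherever a $C^2$ function $\psi$ touches $v$ from above.

We use the following known results.
\begin{enumerate}[label=\textup{(K\arabic*)}]
\item There is a continuous concave function $\mathcal F$ on the convex cone
$\overline\Gamma$, homogeneous of degree one, positive in $\Gamma$ and zero on
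$\partial\Gamma$, such that $\K=\{\mathcal F\ge1\}$ and
$\{\Theta=\theta_*\}=\{\mathcal F=1\}$. See \cite[Lemmas~2.2 and~2.3]{Li},
which rest on \cite[Lemma~2.1]{YuanSupercritical}; for $n=3$ one has
$\mathcal F=\sqrt{\sigma_2}$. Hence $\K$ is convex, $\K\subset\Gamma$ and
$\K+\overline\Gamma\subset\K$. Moreover $\Theta(\mu A)>\theta_*$ if
$A\in\Gamma$ and $\mu$ is large.
\item The Dirichlet problem on a ball has a solution for all continuous
boundary data. A solution $u$ in $B_1$ is real analytic, and
$\|D^ku\|_{C^0(B_{1/2})}\le C(n,k,\osc_{B_1}u)$ for $k\ge1$. This is
\cite[Theorems~1.1 and~1.2, Corollary~1.1]{BMS} combined with the
Evans--Krylov and Schauder estimates.
\item If $v\in C^2(B_{2r})$, $v\le0$ and $D^2v\in\overline\Gamma$, then
$\int_{B_r}\sigma_k(D^2v)\le C(n)r^{n-2k}\sup|v|^k$ for $k\le n-1$
\cite[Theorem~3.1]{TW}.
\end{enumerate}

Since $\K$ is convex, mollifications of subsolutions are subsolutions. Every
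$A\in\K$ has $\lambda_{n-1}+\lambda_n>0$. So a subsolution is subharmonic on
each two-dimensional minimal surface in $\R^n$, and in particular on planes.
If $v$ is a subsolution and $u$ is a solution, then $v+\epsilon|y|^2-u$ has no
interior local maximum for $\epsilon>0$. This gives the comparison principle
on bounded open subsets of $\R^n$ and on open subsets of $T_s$. By comparison
and (K2), continuous viscosity solutions are smooth.

Two explicit functions are used throughout:
\begin{equation}\label{eq:models}
E(x)\coloneqq|x|^\gamma,\qquad P(x)\coloneqq|y|^2-\frac{t^2}n .
\end{equation}
The eigenvalues of $D^2E$ are proportional to $(1,\ldots,1,-\frac1{n-1})$.
Thus $D^2E\in\partial\Gamma$ away from the origin, while $D^2P\in\Gamma$.

We identify the domain of a solution $u$ with its gradient graph. The symbols
$\Vol$, $\nabla$ and $\Delta$ refer to the induced metric $g=I+(D^2u)^2$.
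The graph is minimal, so $\Delta=g^{ij}\partial_{ij}$. Since
$g^{ij}A_{ij}=\frac{d}{d\epsilon}\Theta(D^2u+\epsilon A)|_{\epsilon=0}$, (K1)
gives
\begin{equation}\label{eq:subharmonic}
D^2\psi\in\overline\Gamma\quad\Longrightarrow\quad\Delta\psi\ge0.
\end{equation}
For a periodic function $u$, set
\begin{equation}\label{eq:phi}
\varphi(y)\coloneqq\max_tu(t,y),\qquad
h(s)\coloneqq\max_{|y|\le s}\varphi(y)-\varphi(0).
\end{equation}

We now define the approximating solutions. Let $R\ge m\ge1$ and
$a=(a_1,\ldots,a_m)\in\C^m$. Put $q_R\coloneqq q-q(0,4Re_1)$ and
\[
F_l\coloneqq\{(\arg a_l,\pm(R+l)e_i):1\le i\le d\},\qquad 1\le l\le m,
\]
with $F_l\coloneqq\varnothing$ if $a_l=0$. Let $u_a$ be the pointwise supremum
of all subsolutions $v\in C(\overline T_{4R})$ such that
\begin{equation}\label{eq:constraints}
v\le0\ \text{ on }\partial T_{4R},\qquad
v\le q_R-|a_l|\ \text{ on }F_l,\quad1\le l\le m.
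\end{equation}
The aim of this section is the following result.

\begin{proposition}\label{prop:poles}
Let $u=u_a$, $\lambda\coloneqq-\varphi(0)$ and
$\rho_1\coloneqq\lambda/(16R)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $u\in C(\overline T_{4R})$ is a $G$-invariant subsolution, vanishes on
$\partial T_{4R}$, and is a solution outside $\bigcup_lF_l$. The map
$a\mapsto u_a\in C(\overline T_1)$ is continuous, and
\[
u_0=q_R,\qquad u_{e^{i\tau}a}(t,y)=u_a(t-\tau,y),\qquad
\max_l|a_l|\le C(n)\lambda.
\]
\item If $y_1=|y|_\infty$, then $u(t,y_1e_1)\le u(t,y)$. If in addition
$|y_i|=y_1\ge4$ for some $i\ge2$, then $\varphi(y_1e_1)\le u(t,y)$.
\item The set of points of $T_{4R}$ at which $u$ is smooth and $|Du|\le\rho_1$
is a compact subset of $T_{3R}$. If $\lambda\ge R^n$, then
\[
\Vol\{|Du|<\rho_1\}\le C(n)\,m\,\rho_1^n.
\]
\end{enumerate}
\end{proposition}

We first collect the elementary properties of subsolutions.

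\begin{lemma}\label{lem:basic}
\begin{enumerate}[label=\textup{(\roman*)}]
\item A subsolution $v$ on $\overline B_r(x_0)$ satisfies
\begin{equation}\label{eq:holder}
v(x)-v(x_0)\le\Bigl(\max_{\overline B_r(x_0)}v-v(x_0)\Bigr)
\Bigl(\frac{|x-x_0|}r\Bigr)^\gamma\qquad\forall x\in B_r(x_0).
\end{equation}
If $v\le M$ in $B_{4r}(x_0)$, then $M-v\le C(n)(M-v(x_0))$ in $B_r(x_0)$.
\item If $u$ is a subsolution on $\overline T_s$, then $\varphi$ is convex and
$h(s)\ge q(0,se_1)$. If $u$ is also $G$-invariant, then
$r\mapsto\varphi(re_1)$ is nondecreasing for $r\ge0$, and
\begin{equation}\label{eq:polytope}
\varphi(|y|_\infty e_1)\le\varphi(y)\le\varphi(\sqrt d\,|y|e_1)
\end{equation}
whenever these quantities are defined.
\end{enumerate}
\end{lemma}
\begin{proof}
\textup{(i)} For $c\ge0$ we have $cD^2E\notin\K$. So $v-cE(\cdot-x_0)$ has no
local maximum in $B_r(x_0)\setminus\{x_0\}$, which gives \eqref{eq:holder}.
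Applying \eqref{eq:holder} on $\overline B_{2r}(x)$ for $x\in B_r(x_0)$, we get
$M-v(x_0)\ge(1-2^{-\gamma})(M-v(x))$.

\textup{(ii)} For any affine function $\ell(y)$, the function $u-\ell$ is
subharmonic on the flat cylinder over a segment in $\R^d$. So its maximum is
attained on one of the two boundary circles, and $\varphi$ is convex.
By comparison, $u\le\varphi(0)+h(s)+q-q(0,se_1)$ in $T_s$. Taking the maximum
over $y=0$ gives $h(s)\ge q(0,se_1)$. The first inequality in
\eqref{eq:polytope} follows by averaging over sign changes. The second holds
because $y$ is in the convex hull of the points $\pm\sqrt d\,|y|e_i$.
\end{proof}

The estimates in (i) are unchanged by dilations and by multiplication by
positive constants. Thus, on a connected open set, a family of positive
multiples of rescaled subsolutions is locally bounded and equicontinuous once
it is locally bounded above and bounded below at one point.

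\begin{proof}[Proof of Proposition~\ref{prop:poles}]
\textup{(i)} For large $\mu$, the subsolution $\mu q_R$ satisfies
\eqref{eq:constraints}. By comparison every competitor is at most $q_R$. So we
may restrict to competitors between $\mu q_R$ and $q_R$, and these are locally
equicontinuous. Hence $u$ is a continuous subsolution that satisfies
\eqref{eq:constraints} and vanishes on $\partial T_{4R}$. Perron's argument
shows that $u$ is a viscosity solution, hence a solution, outside
$\bigcup_lF_l$. The symmetries and the identity $u_0=q_R$ follow from the
definition.

Let $a^j\to a$. Any locally uniform limit of a subsequence of $u_{a^j}$
satisfies \eqref{eq:constraints} for $a$, so it is at most $u_a$. Conversely,
for $\epsilon>0$ and large $j$, the function $u_a-\epsilon$ satisfies
\eqref{eq:constraints} for $a^j$. For the indices with $a_l=0$ this uses
$u_a\le q_R$. Thus $u_{a^j}\to u_a$ locally uniformly.

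We have $u\le0$, and $u=-\lambda$ at a point of the axis $\{y=0\}$. A chain of
at most $C(n)$ balls in Lemma~\ref{lem:basic}(i) gives
\begin{equation}\label{eq:sup}
|u|\le C(n)\lambda\qquad\text{in }T_{7R/2}.
\end{equation}
Since $u\le-|a_l|$ on $F_l$, we obtain $|a_l|\le C(n)\lambda$.

\textup{(ii)} Let $\vartheta$ be the polar angle in the $(y_1,y_2)$-plane, and
let $0<\alpha\le\pi/4$. In the sector
$\{-\alpha/2<\vartheta<\pi/4-\alpha/2\}$ of $T_{4R}$, the rotated function
$u(\vartheta+\alpha)$ is a solution, because all poles lie on coordinate axes.
It agrees with $u$ on the boundary of the sector, by the reflections across
$\vartheta=0$ and $\vartheta=\pi/4$. By comparison,
$u(\vartheta)\le u(\vartheta+\alpha)$ in the sector. So on each circle centered
at $y_1=y_2=0$ the maximum of $u$ is attained at $\vartheta=\pi/4$. Since $u$
is subharmonic on planes,
\begin{equation}\label{eq:disc}
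u(t,y_1,y_2,y'')\le u(t,s,s,y'')\qquad\text{if }y_1^2+y_2^2\le2s^2,
\end{equation}
where $y''=(y_3,\ldots,y_d)$ and $|(s,s,y'')|\le4R$.

Next let $\alpha>0$ and consider the region
\[
\{-\alpha/2<y_2<y_1-\alpha,\quad|y+\alpha e_2|<4R\}\subset T_{4R}.
\]
There $u(t,y+\alpha e_2)$ is a solution. It is at least $u(t,y)$ on the
boundary: on $y_2=-\alpha/2$ by symmetry, on $y_2+\alpha=y_1$ by
\eqref{eq:disc}, and on the remaining part because $u\le0$. By comparison, $u$
is nondecreasing in $y_2$ for $0\le y_2\le y_1$. By symmetry the same holds for
each $y_i$ with $i\ge2$. This proves the first assertion.

For the second, we may take $y_1=y_2=s\ge4$. Put $A\coloneqq u(t_0,y)$, where
$t_0$ is the given value of $t$. By what we have just proved,
$u(t_0,s,s,0)\le A$. By \eqref{eq:disc} and periodicity, $u\le A$ on the two
discs $\{y_1^2+y_2^2\le2s^2,\ y''=0\}$ at heights $t_0$ and $t_0+2\pi$. Since
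$\cosh(\pi/4)<\sqrt2$, these discs contain the boundary of the catenoid
\[
\sqrt{y_1^2+y_2^2}=s\cosh\frac{t-t_0-\pi}s,\qquad y''=0,\qquad
t_0\le t\le t_0+2\pi.
\]
Hence $u\le A$ on the catenoid, and then on each horizontal disc that it
encloses. In particular $u(t,se_1)\le A$ for all $t$.

\textup{(iii)} By convexity, $u(t,y)\le\varphi(y)\le-\lambda(1-|y|/(4R))$. Let
$e\in\R^d$ be a unit vector, let $3R\le s<4R$, and let $y^*$ be the reflection
of $y$ across $\{y\cdot e=s\}$. If $|y|=4R$ and $y\cdot e\ge s$, then
\[
1-\frac{|y^*|}{4R}\ge\frac12\Bigl(1-\frac{|y^*|^2}{16R^2}\Bigr)
=\frac{s(y\cdot e-s)}{8R^2}\ge\frac{y\cdot e-s}{4R}.
\]
So the subsolution $u(t,y^*)+\frac{\lambda}{4R}(y\cdot e-s)$ is at most $u$ on
the boundary of the cap $T_{4R}\cap\{y\cdot e>s\}$. The cap contains no pole,
so the inequality holds throughout it. Differentiating at $y=se$, we obtain
\begin{equation}\label{eq:outward}
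\frac y{|y|}\cdot D_yu\ge\frac\lambda{8R}=2\rho_1
\qquad\text{for }3R\le|y|<4R.
\end{equation}
Let $F\subset\bigcup_lF_l$ be the set of points at which $u$ is not smooth. By
Lemma~\ref{lem:pole}, the radial derivative of $u$ tends to $+\infty$ at each
point of $F$. Together with \eqref{eq:outward}, this proves compactness.

For $|p|<\rho_1$, the vector field $Du-p$ points outward on $\partial T_{3R}$
and has index one on small spheres around the points of $F$. The Euler
characteristic of $\overline T_{3R}$ is zero. So the degree of $Du$ over $p$ is
$-\#F$ by the Poincar\'e--Hopf theorem, and
\begin{equation}\label{eq:degree}
-\int_{\{|Du|<\rho_1\}}\det D^2u\,dx=\#F\,\omega_n\rho_1^n
\le2dm\,\omega_n\rho_1^n.
\end{equation}
The volume element is
\[
\operatorname{Re}\bigl(e^{-i\theta_*}\det(I+iD^2u)\bigr)
=-\sigma_n+\sigma_{n-2}-\sigma_{n-4}+\cdots
\le-\det D^2u+\sum_{k=0}^{n-2}\sigma_k(D^2u).
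\]
Apply (K3) to mollifications of $u$ on $C(n)$ balls of radius $R/4$. By
\eqref{eq:sup} and Fatou's lemma, for $k\le n-2$ and $\lambda\ge R^n$,
\[
\int_{T_{3R}\setminus F}\sigma_k(D^2u)\,dx\le C(n)R^n\lambda^{n-2}
\le C(n)\rho_1^n.
\]
Adding \eqref{eq:degree} proves (iii).
\end{proof}

\section{The projection of the graph has no peaks}\label{sec:peaks}

Let $u=u_a$, and put
\[
\varrho\coloneqq\bigl(|y|^2+|Du|^2\bigr)^{1/2}.
\]
This is the restriction to the graph of a $1$-Lipschitz function on $\C^n$.
Call a radius $\rho$ \emph{admissible} if $1\le\rho\le\rho_1$ and
$\varrho<\rho$ on the circle $\{y=0\}$. For such $\rho$, let $D(\rho)$ be the
connected component of $\{\varrho<\rho\}\subset T_{4R}\setminus F$ that
contains this circle, and set
\[
V(\rho)\coloneqq\Vol D(\rho),\qquad Y(\rho)\coloneqq\sup_{D(\rho)}|y|.
\]
By Proposition~\ref{prop:poles}(iii), $\overline{D(\rho)}$ is a compact subset
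of $T_{3R}\setminus F$. Let $\Lambda\coloneqq(\sqrt n+4)^2$. In this section we
prove the following.

\begin{proposition}\label{prop:spread}
Let $\kappa>0$ and $s\ge4$. There are constants $K=K(n,\kappa)$ and
$K'=K'(n,\kappa,s)$, independent of $m$, $R$ and $a$, with the following
properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If every $\tau\in[\rho,K'\rho]$ is admissible and satisfies
$V(\tau)\le\kappa\tau^n$, then $Y(K'\rho)\ge s$.
\item If every $\tau\in[\rho,K\rho]$ is admissible and satisfies
$V(\tau)\le\kappa\tau^n$, and if $Y(\rho)>\sqrt d\,\Lambda s$, then
\[
\varphi(se_1)\le\sup_{D(K\rho)}u.
\]
\end{enumerate}
\end{proposition}

The first lemma will let us apply this proposition. The second is the
maximum principle on which its proof rests.

\begin{lemma}\label{lem:monotone}
If $\rho$ is admissible, then
\begin{equation}\label{eq:monotone}
\frac{V(\rho)}{\rho^n}\le\frac{V(\rho_1)}{\rho_1^n}
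\exp\Bigl(n^2\int_\rho^{\rho_1}\frac{Y(\tau)}{\tau^2}\,d\tau\Bigr).
\end{equation}
If $2\rho$ is also admissible, then
\begin{equation}\label{eq:oscillation}
\osc_{D(\rho)}u\le4\omega_n^{-1}\rho\,V(2\rho).
\end{equation}
\end{lemma}
\begin{proof}
By minimality, $\Delta\varrho^2=2n-2|\nabla t|^2$. By \eqref{eq:subharmonic},
$\Delta P\ge0$, that is, $|\nabla t|^2\le n|\nabla y|^2$. Hence the function
$f\coloneqq\varrho^2+n|y|^2$ satisfies
\[
\Delta f\ge2n,\qquad|\nabla f|\le2\varrho+2n|y|.
\]
The divergence theorem and the coarea formula give, for almost every $\tau$,
\[
nV(\tau)\le(\tau+nY(\tau))\,\mathcal H^{n-1}(\partial D(\tau))
\le(\tau+nY(\tau))V'(\tau).
\]
Thus $(\log V)'\ge n/\tau-n^2Y/\tau^2$ almost everywhere. Since $\log V$ is
nondecreasing, integration gives \eqref{eq:monotone}.

An intrinsic unit ball centered in $D(\rho)$ lies in $D(2\rho)$, and lifts
injectively to the graph in $\C^n$. Its volume is at least $\omega_n$, as on
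any minimal submanifold of Euclidean space. On $D(2\rho)$ we have
$|\nabla u|\le|Du|<2\rho$. So two such balls are disjoint if the values of $u$
at their centers differ by at least $4\rho$. As $D(\rho)$ is connected, this
proves \eqref{eq:oscillation}.
\end{proof}

\begin{lemma}\label{lem:peak}
Let $u_j$ be solutions on open sets $\Omega_j\subset\R^n$, with corresponding
functions $\varrho_j$, and let $s_j,\rho^j>0$. For each $k\in\mathbb N$ and all
large $j$, let $\Sigma_j^k$ be a connected open set of diameter at least $s_j$,
with $\overline{\Sigma_j^k}\subset\Omega_j$ and
$\Sigma_j^k\subset\Sigma_j^{k+1}$. Suppose that
$s_j^{-1}\overline{\Sigma_j^k}\to X^k$ locally in the Hausdorff sense, and let
$X$ be the closure of $\bigcup_kX^k$. Let $B$ be a ball centered at $x_0\in X$
such that, for each $k$ and all large $j$,
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\varrho_j<k\rho^j$ in $\Sigma_j^k$, and $\varrho_j=k\rho^j$ on
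$\partial\Sigma_j^k\cap s_jB$;
\item $\Vol(\Sigma_j^k\cap s_jB)\le\kappa(k\rho^j)^n$.
\end{enumerate}
If $\psi$ is $C^2$ near $x_0$ and $D^2\psi(x_0)\in\Gamma$, then $\psi|_X$ does
not have a local maximum at $x_0$.
\end{lemma}
\begin{proof}
Suppose that it does. Subtract $\psi(x_0)+2\epsilon|x-x_0|^2$ from the second
order Taylor polynomial of $\psi$, with $\epsilon>0$ small. After shrinking
$B$, we obtain a quadratic polynomial $Q$ with
\[
D^2Q\in\Gamma,\qquad Q(x_0)=0,\qquad
Q\le-\epsilon|x-x_0|^2\quad\text{on }X\cap\overline B.
\]
The sets $\Sigma_j^k$ are connected and have diameter at least $s_j$, so $X$
has no isolated points. For $\eta>0$, let
\[
Q_\eta\coloneqq Q+\eta|x-x_0|^\gamma,\qquad
b_\eta\coloneqq\max_{X\cap\overline B}Q_\eta,\qquad
X_\eta\coloneqq\{x\in X\cap\overline B:Q_\eta\ge b_\eta/2\}.
\]
Since $\gamma<1$ and $x_0$ is not isolated in $X$, we have $b_\eta>0$. Thus
$X_\eta$ is a compact set that does not contain $x_0$. It lies within distance
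$(\eta/\epsilon)^{1/(2-\gamma)}$ of $x_0$. Consequently, for any $N$, we can
choose $\eta_1,\ldots,\eta_N$ so that the sets $X_{\eta_i}$ are pairwise
disjoint and contained in $B$. Write $b_i\coloneqq b_{\eta_i}$, and choose $k$
so that $X^k\cap B$ contains, for each $i$, a point where
$Q_{\eta_i}>3b_i/4$.

Define functions on the graph of $Du_j$ by
\[
f_{i,j}(x)\coloneqq
\begin{cases}
\bigl(Q_{\eta_i}(x/s_j)-b_i/2\bigr)^+,&x\in\Sigma_j^{2k}\cap s_jB,\\
0,&\text{otherwise}.
\end{cases}
\]
After scaling by $s_j^{-1}$, the supports of $f_{i,j}$ accumulate only on
$X_{\eta_i}$. So, for large $j$, these supports are pairwise disjoint compact
subsets of $s_jB\cap\Omega_j$, and $f_{i,j}\le b_i$. Moreover
$f_{i,j}(z_{i,j})\ge b_i/4$ at some point $z_{i,j}$ of the graph over
$\Sigma_j^k$.

On the ball of radius $k\rho^j$ in $\C^n$ centered at $z_{i,j}$, we have
$\varrho_j<2k\rho^j$. By (a), the graph over $\partial\Sigma_j^{2k}\cap s_jB$
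does not meet this ball. Since $D^2Q_{\eta_i}\in\Gamma$ away from $x_0$,
\eqref{eq:subharmonic} shows that $f_{i,j}$ is a locally Lipschitz subharmonic
function on the part of the graph inside the ball. The mean value inequality
on minimal submanifolds~\cite{MS} gives
\[
\frac{b_i}4\,\omega_n(k\rho^j)^n\le\int f_{i,j}\,d\Vol
\le b_i\Vol\{f_{i,j}>0\}.
\]
Summing over $i$ and using (b), we find $N\omega_n/4\le2^n\kappa$. This is
false for large $N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spread}]
We argue by contradiction in both parts. So let $u_j$ be solutions of the form
$u_a$, on tubes $T_{4R_j}$, with
\[
V_j(\tau)\le\kappa\tau^n\quad\text{for }\rho^j\le\tau\le K_j\rho^j,
\qquad K_j\to\infty,
\]
all these radii being admissible. Let
$\widetilde D_j(\tau)\subset\R^n$ be the preimage of $D_j(\tau)$. It is
connected, because $D_j(\tau)$ contains the circle $\{y=0\}$. By a diagonal
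argument we may always assume the Hausdorff convergence required in
Lemma~\ref{lem:peak}.

\textup{(i)} Suppose that $Y_j(K_j\rho^j)<s$. Take $s_j=1$ and
$\Sigma_j^k\coloneqq\widetilde D_j(k\rho^j)$. The limit set $X$ is closed,
periodic and contained in $\{|y|\le s\}$. So $|y|$ attains its maximum on $X$
at a point $x_0=(t_0,y_0)$, and so does the function $P(t-t_0,y)$. The ball
$B=B_1(x_0)$ projects injectively to $(\R/2\pi\Z)\times\R^d$, so (a) and (b)
hold. This contradicts Lemma~\ref{lem:peak}.

\textup{(ii)} Suppose that $s_j\ge4$, that
$Y_j(\rho^j)>\sqrt d\,\Lambda s_j$, and that
\begin{equation}\label{eq:contradiction}
A_j\coloneqq\sup_{D_j(K_j\rho^j)}u_j<\varphi_j(s_je_1)\le0.
\end{equation}
By symmetry, $\widetilde D_j(\rho^j)$ contains a point with
$y_1=|y|_\infty>\Lambda s_j$. For $k\le K_j$, let $\Sigma_j^k$ be the component
of $\widetilde D_j(k\rho^j)\cap\{|y|_\infty>s_j\}$ that contains this point.

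By Proposition~\ref{prop:poles}(ii) and \eqref{eq:contradiction}, no point of
$\Sigma_j^k$ has two coordinates $y_i$ of maximal modulus. Since $\Sigma_j^k$
is connected, it follows that
\begin{equation}\label{eq:pyramid}
y_1=|y|_\infty\quad\text{and}\quad u_j(t,y_1e_1)\le A_j
\qquad\forall(t,y)\in\Sigma_j^k.
\end{equation}

We next show that $\Sigma_j^k$ does not wind around the cylinder. The function
$v(t,r)\coloneqq u_j(t,re_1)$ is subharmonic on the annulus
$(\R/2\pi\Z)\times[0,4R_j]$. We have $v\le A_j$ on $\{r=0\}$ and $v=0>A_j$ on
$\{r=4R_j\}$. Moreover $v>A_j$ at some point with $r=s_j$. By the maximum
principle, the component of $\{v>A_j\}$ through that point reaches
$\{r=4R_j\}$. So it contains a simple arc that joins $\{r=s_j\}$ to
$\{r=4R_j\}$ and otherwise lies strictly between these circles.

The lifts of this arc cut the strip $\R\times(s_j,4R_j)$ into regions. Each
region projects injectively to the annulus, and its closure meets the line
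$\{r=s_j\}$ in an interval of length $2\pi$. By \eqref{eq:pyramid}, the images
of all the sets $\Sigma_j^k$ under $(t,y)\mapsto(t,y_1)$ lie in one such
region. We translate in $t$ so that its interval is $[-\pi,\pi]$. Then
$\Sigma_j^k$ projects injectively to $D_j(k\rho^j)$, and
\begin{equation}\label{eq:base}
\partial\Sigma_j^k\subset\{\varrho_j=k\rho^j\}\cup\overline B_{\sqrt n\,s_j}.
\end{equation}
Thus (a) and (b) hold for every ball $B$ disjoint from
$\overline B_{\sqrt n}$.

Since $\widetilde D_j(\rho^j)$ is connected and contains the axis,
$\Sigma_j^1$ has a boundary point with $y_1=s_j$, which lies in
$\overline B_{\sqrt n\,s_j}$. Hence $\Sigma_j^1$ has diameter at least $s_j$
and contains a point with $|x|=\Lambda s_j$. The limit set $X$ therefore
contains a point $x_*$ with $|x_*|=\Lambda$, and $y_1=|y|_\infty$ on $X$.

For $S>\Lambda$, consider
\[
\psi(x)\coloneqq|x|^\gamma-\frac{y_1}\Lambda+\eta P(x),\qquad
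\eta\coloneqq\frac1{2d\Lambda S}.
\]
Then $D^2\psi\in\Gamma$ away from the origin, and
\[
\psi\le\sqrt n+1\quad\text{on }X\cap\overline B_{\sqrt n},\qquad
\psi(x_*)\ge\Lambda^\gamma-2\ge\sqrt n+2.
\]
On $X\cap\{y_1=S\}$ we have $|y|^2\le dS^2$, and hence
\[
\psi\le(\sqrt d\,S)^\gamma+\max_t\Bigl(|t|^\gamma-\frac{\eta t^2}n\Bigr)
-\frac S{2\Lambda}
\le C(n)\bigl(S^\gamma+S^{\gamma/(2-\gamma)}\bigr)-\frac S{2\Lambda}.
\]
Fix $S$ so large that the right-hand side is negative. On $X\cap\{y_1\le S\}$
we have $\psi\to-\infty$ as $|t|\to\infty$. So $\psi$ attains its maximum over
this set at a point $x_0$ with $|x_0|>\sqrt n$ and $y_1<S$. This contradicts
Lemma~\ref{lem:peak}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\delta>0$ and $m\ge2$. Since $m$ is arbitrary, it suffices to construct
$Z$ with $\dim Z\ge m-1$. For a function $u$ on $T_1$, write
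\[
\mathcal N(u)\coloneqq\osc_{T_1}(u-q).
\]

\emph{Step 1.} \textit{Let $u$ be a $G$-invariant solution near
$\overline T_R$ with $\mathcal N(u)=\delta$. We show that, for every $k$,}
\begin{equation}\label{eq:growth}
h(s)\ge c(n,\delta,k)\,s^k\qquad\text{for }1\le s\le R.
\end{equation}

By Lemma~\ref{lem:basic}(ii) and iteration, it is enough to find
$s_0=s_0(n,\delta,k)$ such that $h(ns)\ge n^kh(s)$ whenever $s_0\le s\le R/n$.
Otherwise there are such solutions $u_j$ and radii $s_j\to\infty$ with
$h_j(ns_j)<n^kh_j(s_j)$. Translating in $t$ and adding constants, we may assume
that $u_j(0)=\varphi_j(0)=0$. Then $Du_j(0)=0$ by symmetry.

Suppose first that $h_j(s_j)/s_j^2$ is bounded along a subsequence. By
Lemma~\ref{lem:basic}(i) and (K2), applied to $s_j^{-2}u_j(s_j\cdot)$, we have
$|D^2u_j|\le C$ and $|D^3u_j|\le C/s_j$ in $B_{s_j/2}$. So a subsequence
converges locally uniformly to a periodic, $G$-invariant quadratic solution.
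This limit must be $q$, which contradicts $\mathcal N(u_j)=\delta$.

Hence $h_j(s_j)/s_j^2\to\infty$. By Lemma~\ref{lem:basic}(i), a subsequence of
$w_j\coloneqq u_j(s_j\cdot)/h_j(s_j)$ converges locally uniformly in
$\{|y|<n\}$ to a function $w$. The periods tend to zero, so $w=w(y)$ is the
limit of $\varphi_j(s_j\cdot)/h_j(s_j)$. We have $w(0)=0$ and
$\max_{|y|\le1}w=1$. By \eqref{eq:polytope}, for $|y|=d$,
\[
w(y)\ge w(\sqrt d\,e_1)\ge1.
\]
With $\epsilon\coloneqq1/(2d^2)$, the function
$w-\epsilon P=w(y)-\epsilon|y|^2+\epsilon t^2/n$ therefore attains its minimum
over $\{|t|\le1,\ |y|\le d\}$ only at interior points. For large $j$, the
function $w_j-\epsilon P$ has an interior local minimum. At the corresponding
point,
\[
D^2u_j\ge\epsilon\,\frac{h_j(s_j)}{s_j^2}\,D^2P.
\]
By (K1), this forces $\Theta(D^2u_j)>\theta_*$ for large $j$, a contradiction.

\emph{Step 2.} \textit{We show that, for each $s\ge1$, there are constants
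$H(s)$ and $R(s)$, depending also on $n$, $m$ and $\delta$, such that $u=u_a$
satisfies}
\begin{equation}\label{eq:apriori}
h(s)\le H(s)\qquad\text{if }R\ge R(s)\text{ and }\mathcal N(u)=\delta.
\end{equation}

By (K2), there is $\rho_0=\rho_0(n,\delta)\ge1$ such that all radii in
$[\rho_0,\rho_1]$ are admissible whenever $\mathcal N(u)\le\delta$. There are
no poles in $\overline T_R$, so \eqref{eq:growth} applies, and we use it with
$k=2n+3$. It gives $\lambda=h(4R)\ge cR^{2n+3}$. So for large $R$ we have
$\lambda\ge R^n$ and $\rho_1\ge R^3$. By Proposition~\ref{prop:poles}(iii) and
\eqref{eq:monotone}, there is $\kappa=C(n)m$ such that, for
$\rho\in[\rho_0,\rho_1]$,
\begin{equation}\label{eq:transfer}
Y(\tau)\le\sqrt\tau\quad\forall\tau\in(\rho,\rho_1]
\qquad\Longrightarrow\qquad
V(\tau)\le\kappa\tau^n\quad\forall\tau\in[\rho,\rho_1].
\end{equation}
Let $K=K(n,\kappa)$ be given by Proposition~\ref{prop:spread}. We claim that
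there is $\rho_2=\rho_2(n,m,\delta)\ge\rho_0$ such that, for large $R$,
\begin{equation}\label{eq:thin}
Y(\tau)\le\sqrt\tau\qquad\forall\tau\in[\rho_2,\rho_1].
\end{equation}

Suppose that \eqref{eq:thin} fails, and let $\rho$ be the supremum of the radii
at which it fails. Since $Y\le3R$, we have $\rho_2\le\rho\le9R^2$. In
particular $2K\rho\le\rho_1$ for large $R$. By \eqref{eq:transfer},
$V(\tau)\le\kappa\tau^n$ on $[\rho,\rho_1]$. Since $Y$ is nondecreasing,
$Y(\rho)>\sqrt{\rho/2}$. Put
\[
s'\coloneqq\frac1\Lambda\sqrt{\frac\rho{2d}}.
\]
If $\rho_2$ is large, then $4\sqrt d\le s'\le R$. Using \eqref{eq:growth},
\eqref{eq:polytope}, Proposition~\ref{prop:spread}(ii) and
\eqref{eq:oscillation}, in this order, we obtain
\[
c\,\rho^{n+3/2}\le h(s'/\sqrt d)\le\varphi(s'e_1)-\varphi(0)
\le\osc_{D(K\rho)}u\le C\rho^{n+1}.
\]
Here $c$ and $C$ depend only on $n$, $m$ and $\delta$. This is impossible if
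$\rho_2$ is large, and \eqref{eq:thin} follows.

Thus $V(\tau)\le\kappa\tau^n$ on $[\rho_2,\rho_1]$. Given $s\ge1$, put
$s''\coloneqq4\sqrt d\,s$. By Proposition~\ref{prop:spread}(i), there is
$\rho_3\ge\rho_2$, depending only on $n$, $m$, $\delta$ and $s$, such that
$Y(\rho_3)>\sqrt d\,\Lambda s''$ for large $R$. We may assume that
$2K\rho_3\le\rho_1$. Then \eqref{eq:polytope},
Proposition~\ref{prop:spread}(ii) and \eqref{eq:oscillation} give
\[
h(s)\le\varphi(s''e_1)-\varphi(0)\le4\omega_n^{-1}K\rho_3\cdot\kappa(2K\rho_3)^n
\eqqcolon H(s).
\]

\emph{Step 3.} \textit{For each $R\ge m$, we show that}
\[
U_R\coloneqq\{a\in\C^m:\mathcal N(u_a)<\delta\}
\]
\textit{is a bounded open neighborhood of $0$, invariant under
$a\mapsto e^{i\tau}a$.}

By Proposition~\ref{prop:poles}(i), only boundedness needs proof. Suppose that
$a\to\infty$ along a sequence in $U_R$. Then $\lambda\to\infty$, and so
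$\rho_1\to\infty$. Proposition~\ref{prop:poles}(iii), \eqref{eq:monotone} and
the bound $Y\le3R$ give
\[
V(\tau)\le C(n,m,R)\,\tau^n\qquad\forall\tau\in[\rho_0,\rho_1].
\]
By Proposition~\ref{prop:spread}(i), eventually $Y(\tau)\ge4R$ for some
admissible $\tau$. This is impossible.

\emph{Step 4.} \textit{We construct $Z$ and estimate its dimension.}

Let $Z$ be the set of all entire solutions that are $2\pi$-periodic in $t$ and
$G$-invariant, and satisfy
\[
\varphi(0)=0,\qquad\mathcal N(u)=\delta,\qquad h(s)\le H(s)\quad\forall s\ge1.
\]
By Lemma~\ref{lem:basic}(i) and (K2), $Z$ is compact in $C^\infty(\R^n)$. Put
$\widehat u_a\coloneqq u_a-\max_tu_a(t,0)$. If $R_j\to\infty$ and
$a^j\in\partial U_{R_j}$, then $\mathcal N(u_{a^j})=\delta$. So by Step~2 a
subsequence of $\widehat u_{a^j}$ converges locally smoothly to an element of
$Z$. In particular $Z\ne\varnothing$.

Every $u\in Z$ satisfies (ii) by definition, and (iii) by \eqref{eq:growth} and
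periodicity. If $u$ were independent of $t$, it would be an entire solution in
$\R^d$ with the supercritical phase $(d-1)\pi/2$. It would then be quadratic by
\cite[Theorem~1.1]{YuanSupercritical}, contrary to (iii). So (i) holds.

The circle acts on $Z$ by translation in $t$. There is a prime $N$ for which
the subgroup $\Z_N$ acts freely. Otherwise $Z$ would contain functions with
arbitrarily small periods, and by compactness a function independent of $t$.
Let $\mathsf Tv(t,y)\coloneqq v(t-2\pi/N,y)$ and $\zeta\coloneqq e^{2\pi i/N}$.

Suppose that $\dim Z\le m-2$. The map $Z\to Z/\Z_N$ is a finite covering of
compact metric spaces, so $\dim(Z/\Z_N)\le m-2$. By Ostrand's
theorem~\cite{Ostrand}, each open cover of $Z/\Z_N$ has a refinement made of
$m-1$ families, each consisting of pairwise disjoint open sets. Thus $Z/\Z_N$
is the union of $m-1$ open sets, over each of which the covering is trivial.
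Over each of them, choose a locally constant function with values in the $N$th
roots of unity that is multiplied by $\zeta$ under $\mathsf T$. Multiplying by
a partition of unity, we obtain a continuous map
\[
\Phi:Z\to\C^{m-1}\setminus\{0\},\qquad\Phi(\mathsf Tu)=\zeta\,\Phi(u).
\]

By analyticity, restriction to $\overline T_1$ embeds $Z$ as a compact subset
of $C(\overline T_1)$. Extend $\Phi$ continuously to $C(\overline T_1)$ by
Tietze's theorem, and replace it by
$N^{-1}\sum_{k=1}^N\zeta^{-k}\Phi\circ\mathsf T^k$. The new map is equivariant
and is nonzero in a neighborhood of $Z$. For large $R$, this neighborhood
contains $\widehat u_a$ for all $a\in\partial U_R$. Hence
\[
f(a)\coloneqq(\Phi(\widehat u_a),0)\in\C^m
\]
is continuous on $\overline{U_R}$, has no zero on $\partial U_R$, and satisfies
$f(\zeta a)=\zeta f(a)$.

The image of $f$ lies in a proper subspace, so $\deg(f,U_R,0)=0$. On the other
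hand, the Borsuk--Ulam theorem for $\Z_N$ (see \cite{KZ}) gives
$\deg(f,U_R,0)\equiv1\pmod N$. Indeed, after an equivariant perturbation, $f$
is the identity near $0$, and its other zeros are nondegenerate and come in
orbits of $N$ points with equal signs. This contradiction shows that
$\dim Z\ge m-1$.
\end{proof}

\appendix
\section{The behavior of a solution at a pole}\label{app:pole}

The following lemma is of B\^ocher type. For isolated singularities of Hessian
equations see Labutin~\cite{Labutin}, and for tangents to subsolutions see
Harvey--Lawson~\cite{HLTangents}.

\begin{lemma}\label{lem:pole}
Let $u$ be a subsolution near $0$ and a solution in a punctured neighborhood of
$0$. Then either $u$ is a solution near $0$, or
\[
\frac x{|x|}\cdot Du(x)\to+\infty\qquad\text{as }x\to0.
\]
\end{lemma}
\begin{proof}
Assume that $u(0)=0$. By \eqref{eq:holder}, the quantity
$c(r)\coloneqq r^{-\gamma}\max_{\overline B_r}u$ decreases to a limit $c\ge0$
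as $r\downarrow0$. The functions $U_r(x)\coloneqq r^{-\gamma}u(rx)$ satisfy
\[
U_r(0)=0,\qquad U_r(x)\le c(r|x|)\,|x|^\gamma,\qquad
\max_{\partial B_1}U_r=c(r).
\]
By Lemma~\ref{lem:basic}(i), they are precompact in the locally uniform
topology as $r\downarrow0$. Any limit $U$ satisfies $U\le cE$, with equality
at some point of $\partial B_1$.

On $\R^n\setminus\{0\}$, consider the uniformly elliptic operator
\[
L\coloneqq\sum_{i,j}\Bigl(\delta_{ij}+\bigl((n-1)^2-1\bigr)
\frac{x_ix_j}{|x|^2}\Bigr)\partial_{ij}.
\]
Its coefficient matrix is a positive multiple of $D\sigma_{n-1}(D^2E)$, the
inner normal to the convex cone $\overline\Gamma$ at $D^2E$. Thus $LE=0$ and
$LU_r\ge0$, and so $L(U-cE)\ge0$ in the viscosity sense. By the strong maximum
principle, $U=cE$. Therefore $U_r\to cE$ locally uniformly as $r\downarrow0$.

Suppose that $c=0$, so that $u=o(|x|^\gamma)$. Let $\widetilde u$ be the
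solution in a small ball $B_r$ with the same boundary values as $u$. By
comparison, $u\le\widetilde u$. For $\epsilon>0$, the function
$\widetilde u+\epsilon(E-r^\gamma)-u$ has a strict local minimum at $0$. By
(K1), $\widetilde u+\epsilon E$ is a subsolution in $B_r\setminus\{0\}$. So the
comparison principle in the punctured ball shows that the maximum of this
function is attained on $\partial B_r$, where it vanishes. Letting
$\epsilon\downarrow0$, we get $u=\widetilde u$.

Suppose that $c>0$, and put $\epsilon\coloneqq r^{2-\gamma}$. Then $U_r$ solves
$\mathcal G_\epsilon(D^2U_r)=0$, where
\[
\mathcal G_\epsilon(A)\coloneqq
\epsilon^{-1}\bigl(\Theta(A/\epsilon)-\theta_*\bigr)
\]
is elliptic. Let $x_0\in\partial B_1$. The matrix $A_0\coloneqq cD^2E(x_0)$ is
invertible, has exactly one negative eigenvalue, and satisfies
$\tr A_0^{-1}=0$. For $A$ near $A_0$,
\[
\mathcal G_\epsilon(A)=-\epsilon^{-1}\tr\arctan(\epsilon A^{-1})
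\longrightarrow-\tr A^{-1}\qquad\text{smoothly as }\epsilon\downarrow0.
\]
So these operators are uniformly elliptic and uniformly bounded in $C^2$ near
$A_0$. Choose quadratic polynomials $Q_\epsilon$ with
$\mathcal G_\epsilon(D^2Q_\epsilon)=0$ that converge to the second order Taylor
polynomial of $cE$ at $x_0$.

Savin's theorem~\cite[Theorem~1.1]{Savin} applies to an elliptic operator that
vanishes at $0$ and is uniformly elliptic and $C^2$ near $0$. It states that
solutions in $B_1$ with sufficiently small supremum norm are bounded in
$C^{2,\alpha}(B_{1/2})$, with constants depending only on these bounds for the
operator. We apply it to
$r_1^{-2}(U_r-Q_\epsilon)(x_0+r_1\,\cdot)$, taking first $r_1$ and then $r$
small. It follows that $U_r$ is bounded in $C^{2,\alpha}$ near $x_0$. Hence
$U_r\to cE$ in $C^1$ near $\partial B_1$, and
\[
\frac x{|x|}\cdot Du(x)=(c\gamma+o(1))\,|x|^{\gamma-1}\to+\infty
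\qquad\text{as }x\to0.\qedhere
\]
\end{proof}

\section*{On the use of AI}
This paper was written by a language model, with \cite{Li} as its starting
point. The arguments have not been checked by a human reader.

\begin{thebibliography}{99}
\bibitem{BMS} A.~Bhattacharya, C.~Mooney and R.~Shankar, \emph{Gradient
estimates for the Lagrangian mean curvature equation with critical and
supercritical phase}, arXiv:2205.13096.
\bibitem{Fu} L.~Fu, \emph{An analogue of Bernstein's theorem}, Houston J.
Math. \textbf{24} (1998), 415--419.
\bibitem{HL} R.~Harvey and H.~B. Lawson, \emph{Calibrated geometries}, Acta
Math. \textbf{148} (1982), 47--157.
\bibitem{HLTangents} F.~R. Harvey and H.~B. Lawson, \emph{Tangents to
subsolutions: existence and uniqueness, Part I}, Ann. Fac. Sci. Toulouse Math.
\textbf{27} (2018), 777--848.
\bibitem{KZ} M.~A. Krasnosel'ski\u{\i} and P.~P. Zabre\u{\i}ko,
\emph{Geometrical methods of nonlinear analysis}, Springer, 1984.
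\bibitem{Labutin} D.~A. Labutin, \emph{Potential estimates for a class of fully
nonlinear elliptic equations}, Duke Math. J. \textbf{111} (2002), 1--49.
\bibitem{Li} C.~Li, \emph{Nonpolynomial entire solutions of the special
Lagrangian equation with critical phase}, arXiv:2611.34517.
\bibitem{LiWang} P.~Li and J.~Wang, \emph{Counting massive sets and dimensions
of harmonic functions}, J. Differential Geom. \textbf{53} (1999), 237--278.
\bibitem{LW} X.~Li and Z.~Wang, \emph{Stationary integral cycles asymptotic to
a pair of transverse oriented $n$-planes at infinity}, arXiv:2611.14410.
\bibitem{MS} J.~H. Michael and L.~M. Simon, \emph{Sobolev and mean-value
inequalities on generalized submanifolds of $\R^n$}, Comm. Pure Appl. Math.
\textbf{26} (1973), 361--379.
\bibitem{Omori} H.~Omori, \emph{Isometric immersions of Riemannian manifolds},
J. Math. Soc. Japan \textbf{19} (1967), 205--214.
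\bibitem{Ostrand} P.~A. Ostrand, \emph{Dimension of metric spaces and Hilbert's
problem 13}, Bull. Amer. Math. Soc. \textbf{71} (1965), 619--622.
\bibitem{Savin} O.~Savin, \emph{Small perturbation solutions for elliptic
equations}, Comm. Partial Differential Equations \textbf{32} (2007), 557--578.
\bibitem{TW} N.~S. Trudinger and X.-J. Wang, \emph{Hessian measures II}, Ann.
of Math. \textbf{150} (1999), 579--604.
\bibitem{WY} D.~Wang and Y.~Yuan, \emph{Hessian estimates for special
Lagrangian equations with critical and supercritical phases in general
dimensions}, Amer. J. Math. \textbf{136} (2014), 481--499.
\bibitem{Warren} M.~Warren, \emph{Nonpolynomial entire solutions to $\sigma_k$
equations}, Comm. Partial Differential Equations \textbf{41} (2016), 848--853.
\bibitem{YuanConvex} Y.~Yuan, \emph{A Bernstein problem for special Lagrangian
equations}, Invent. Math. \textbf{150} (2002), 117--125.
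\bibitem{YuanSupercritical} Y.~Yuan, \emph{Global solutions to special
Lagrangian equations}, Proc. Amer. Math. Soc. \textbf{134} (2006), 1355--1358.
\end{thebibliography}
\end{document}
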